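\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\rd{{\mathrm d}}

\begin{document}

\title[Convergence of the quenched variance]{Convergence of the quenched variance for random sequences of transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hella and Stenlund proved that, for random compositions of maps driven by a strongly mixing and possibly non-stationary process, the fiberwise variance of normalized Birkhoff sums converges almost surely to a constant at an explicit rate. We give a short, self-contained proof of their theorem under the same hypotheses. The argument also lowers the power of the logarithm in the rate from $\frac32+\delta$ to $\frac12+\delta$.
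\end{abstract}

\maketitle


\section{The problem}\label{sec:problem}

Let $(X,\cB)$ and $(\Omega_0,\cE)$ be measurable spaces, and attach a map $T_a:X\to X$ to every $a\in\Omega_0$. Let $\Omega$ be the space of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\Omega_0$, carrying the product sigma-algebra $\cF$ and a probability measure $\bP$. The left shift on $\Omega$ is denoted by $\tau$; it need not preserve $\bP$. The compositions
\[
\varphi(n,\omega)=T_{\omega_n}\circ\dots\circ T_{\omega_1},\qquad \varphi(0,\omega)=\mathrm{id}_X,
\]
are assumed jointly measurable in $(\omega,x)$. They satisfy $\varphi(n+m,\omega)=\varphi(n,\tau^m\omega)\circ\varphi(m,\omega)$.

Fix a bounded measurable function $f:X\to\bR$ and a probability measure $\mu$ on $X$, for which no invariance is required. For each $\omega$ put
\[
f_i=f\circ\varphi(i,\omega),\qquad \bar f_i=f_i-\mu(f_i),\qquad
\bar W_n=\frac1{\sqrt n}\sum_{i=0}^{n-1}\bar f_i .
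\]
The object of this paper is the \emph{quenched variance} $\sigma_n^2(\omega)=\mu(\bar W_n^2)$. Expanding the square gives
\begin{equation}\label{eq:triangle}
\sigma_n^2=\frac1n\sum_{\substack{i,k\ge0\\ i+k<n}}v_{ik},
\qquad
v_{ik}=(2-\delta_{k0})\,[\mu(f_if_{i+k})-\mu(f_i)\mu(f_{i+k})].
\end{equation}

Normal approximation along a fixed sequence $\omega$ compares $\bar W_n$ with a Gaussian of variance $\sigma_n^2(\omega)$. To turn this into a quenched central limit theorem with a rate, one has to know how fast $\sigma_n^2(\omega)$ approaches a constant $\sigma^2$. The main theorem of Hella and Stenlund \cite[Theorem~4.1]{HS} answers this question, and our aim is to prove it simply. As in \cite{HS}, the starting point is
\[
|\sigma_n^2(\omega)-\sigma^2|\le|\sigma_n^2(\omega)-\bE\sigma_n^2|+|\bE\sigma_n^2-\sigma^2|.
\]

For the first term, we group the summands of \eqref{eq:triangle} by the \emph{later} time $j=i+k$, whereas \cite{HS} uses the infinite rows $\sum_k v_{ik}$ indexed by the earlier time. Our grouping leaves no remainder, and the $j$th group depends on $\omega_1,\dots,\omega_j$ only. One approximation then decorrelates it from every bounded function of the distant past. This replaces the estimates of four-index covariances and of their sums in \cite[Lemmas~2.7--2.11]{HS}. It also gives a maximal inequality in a few lines, so the theorem of G\'al and Koksma \cite{GK} is no longer needed.

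For the second term, we translate the range of $i$ by a fixed amount before averaging. The one inequality that results shows that $\sigma^2$ exists, identifies it, and gives the rate. It takes the place of both the separate convergence proof and the dyadic decomposition in \cite[Section~3]{HS}.

\begin{remark}\label{rem:credit}
Everything used below is proved here, but several ingredients are borrowed. From \cite{HS} come the restart estimate \eqref{eq:restart} (Lemma~3.4 there), its use in combination with mixing and with mean stationarity, and the truncation in $k$ at the end of Section~\ref{sec:mean}. Approximating a functional of a mixing process by a function of a block of coordinates is classical; see Ibragimov \cite{Ibragimov}. Lemma~\ref{lem:max} is a maximal inequality of the kind obtained by Rio \cite{Rio} and Dedecker--Rio \cite{DR}, the latter using a telescoping idea of Garsia \cite{Garsia}. We derive it by squaring Lindley's recursion \cite{Lindley}, a device used by Kingman \cite{Kingman} for queues.
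\end{remark}

Quenched central limit theorems for random transformations were already studied by Kifer \cite{Kifer}. The theorem of Hella and Stenlund has been applied by Hella \cite{Hella} and, for intermittent maps, by Hella--Lepp\"anen \cite{HL} and Nicol--Perez Pereira--T\"or\"ok \cite{NPT}. In stationary environments and under different hypotheses, convergence of the quenched variance is also treated by Hafouta \cite[Section~9.1]{Hafouta} and DeWitt--Dolgopyat \cite[Section~6]{DD}. In the generality considered here, we know of no earlier proof other than that of \cite{HS}.

\medskip
\noindent{\bf Structure of the paper.} Sections~\ref{sec:fluct} and~\ref{sec:mean} each bound one of the two terms above. The hypotheses (SA1)--(SA4) are those of \cite[Theorem~4.1]{HS}, and are stated where they are first needed. Section~\ref{sec:main} combines the two bounds into Theorem~\ref{thm:main}.

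Throughout, $C$ denotes a non-random constant that depends only on $\sup|f|$ and the constants in the hypotheses, and may change from line to line. Almost sure statements, $\bE$, $\Cov$ and $\|\cdot\|_\infty$ refer to $\bP$.


\section{The term \texorpdfstring{$|\sigma_n^2(\omega)-\bE\sigma_n^2|$}{of fluctuations}}\label{sec:fluct}

Fix $\psi>1$ and $A\ge0$, and let $\eta(0)=A$ and $\eta(n)=An^{-\psi}$ for $n\ge1$. Write $\cF_i^j$ for the sigma-algebra generated by the coordinates $\omega_l$ with $i\le l\le j$; in particular, $\cF_1^0$ is trivial.

\medskip
\noindent{\bf Standing Assumption (SA1).} (Decay of correlations.) Almost surely,
\[
|\mu(\bar f_i\bar f_j)|\le\eta(|i-j|)\qquad\text{for all $i,j\ge0$.}
\]
\hfill$\blacksquare$

\medskip
\noindent{\bf Standing Assumption (SA2).} (Strong mixing.) For some $\gamma>0$ and all $i,m\ge1$,
\[
|\bP(E\cap F)-\bP(E)\bP(F)|\le Cm^{-\gamma},\qquad E\in\cF_1^i,\quad F\in\cF_{i+m}^\infty.
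\]
\hfill$\blacksquare$

\medskip
\noindent{\bf Standing Assumption (SA3).} (Memory loss.) Almost surely, for all $r,s,k\ge0$,
\[
|\mu(g\circ\varphi(r+s,\omega))-\mu(g\circ\varphi(r,\tau^s\omega))|\le C\eta(r)
\]
for $g=h$ and for $g=fh$, where $h=f\circ\varphi(k,\tau^{r+s}\omega)$.\hfill$\blacksquare$

\medskip

If $i\ge0$, $m\ge1$, $Y\in L^\infty(\cF_1^i)$ and $U\in L^\infty(\cF_{i+m}^\infty)$, then (SA2) gives the usual bound
\begin{equation}\label{eq:mixing}
|\Cov(Y,U)|\le C\|Y\|_\infty\|U\|_\infty\,m^{-\gamma}.
\end{equation}
Indeed, by Fubini's theorem $\Cov(Y,U)$ is the integral of $\Cov(1_{\{Y>x\}},1_{\{U>y\}})$ over the rectangle $|x|\le\|Y\|_\infty$, $|y|\le\|U\|_\infty$ (Hoeffding's identity).

The other two assumptions enter only through the next lemma.

\begin{lem}\label{lem:basic}
Almost surely, for all $i,k,r,s\ge0$,
\begin{align}
|v_{ik}|&\le2\eta(k),\label{eq:decay}\\
|v_{r+s,k}-v_{rk}\circ\tau^s|&\le C\eta(r).\label{eq:restart}
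\end{align}
\end{lem}

\begin{proof}
The first bound is (SA1). With $h$ as in (SA3), both $v_{r+s,k}(\omega)$ and $v_{rk}(\tau^s\omega)$ have the form
\[
(2-\delta_{k0})[\nu(fh)-\nu(f)\nu(h)],
\]
where $\nu$ is the image of $\mu$ under $\varphi(r+s,\omega)$ and under $\varphi(r,\tau^s\omega)$, respectively. By (SA3), which covers $g=f$ as the case $k=0$, each of the three integrals changes by at most $C\eta(r)$ from one measure to the other. Since $|f|,|h|\le\sup|f|$, the second bound follows.
\end{proof}

Now let
\[
u_j=\sum_{k=0}^j v_{j-k,k},\qquad \tilde u_j=u_j-\bE u_j,\qquad D_n=\sum_{j=0}^{n-1}\tilde u_j,\qquad D_0=0.
\]
Each $u_j$ is $\cF_1^j$-measurable, and $\|u_j\|_\infty\le C$ by \eqref{eq:decay}. Moreover, \eqref{eq:triangle} says that
\begin{equation}\label{eq:exact}
\sigma_n^2-\bE\sigma_n^2=D_n/n .
\end{equation}
The rates will be expressed in terms of
\[
\beta=\min\{\psi-1,\gamma\}\qquad\text{and}\qquad H_n=\sum_{k=1}^n k^{-\beta}.
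\]

\begin{lem}\label{lem:past}
If $0\le i<j$ and $Y\in L^\infty(\cF_1^i)$, then
\[
|\bE[Y\tilde u_j]|\le C\|Y\|_\infty(j-i)^{-\beta}.
\]
\end{lem}

\begin{proof}
Put $m=\lceil(j-i)/3\rceil$ and $s=i+m-1$. As $j-i\ge3m-2$, we have $j-k-s\ge m$ for $0\le k<m$. The function
\[
U=\sum_{k=0}^{m-1}v_{j-k-s,k}\circ\tau^s
\]
is $\cF_{i+m}^\infty$-measurable. Using \eqref{eq:restart} for $k<m$ and \eqref{eq:decay} for $k\ge m$, we get
\[
\|u_j-U\|_\infty\le Cm\eta(m)+2\sum_{k\ge m}\eta(k)\le Cm^{1-\psi}.
\]
In particular $\|U\|_\infty\le C$. Hence, by \eqref{eq:mixing},
\[
|\bE[Y\tilde u_j]|\le|\Cov(Y,u_j-U)|+|\Cov(Y,U)|\le C\|Y\|_\infty(m^{1-\psi}+m^{-\gamma}).\qedhere
\]
\end{proof}

Because $Y$ is arbitrary, we may take it to depend on the running extrema of the sums $D_n$.

\begin{lem}\label{lem:max}
For all $n\ge1$,
\[
\bE\Bigl[\,\max_{0\le l\le n}D_l^2\Bigr]\le CnH_n.
\]
\end{lem}

\begin{proof}
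Let $R_j=D_j-\min_{0\le l\le j}D_l$. Then $R_0=0$ and
\[
R_{j+1}=\max\{R_j+\tilde u_j,\,0\}.
\]
Thus the increment $Y_i=R_{i+1}-R_i$ is $\cF_1^i$-measurable, with $\|Y_i\|_\infty\le\|\tilde u_i\|_\infty\le C$. Since $R_{j+1}^2\le(R_j+\tilde u_j)^2$ and $R_j=\sum_{i<j}Y_i$, Lemma~\ref{lem:past} yields
\[
\bE R_{j+1}^2-\bE R_j^2\le\bE\tilde u_j^2+2\sum_{i=0}^{j-1}\bE[Y_i\tilde u_j]\le CH_n,\qquad 0\le j<n.
\]
Summing over $j$ gives $\bE R_n^2\le CnH_n$. The same argument applied to $-\tilde u_j$ gives this bound for $R_n'=\max_{0\le l\le n}D_l-D_n$ in place of $R_n$. Finally, because $D_0=0$,
\[
\max_{0\le l\le n}|D_l|\le\max_{0\le l\le n}D_l-\min_{0\le l\le n}D_l=R_n+R_n'.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:fluct}
Under (SA1)--(SA3), for every $\delta>0$, almost surely
\[
|\sigma_n^2-\bE\sigma_n^2|=O\bigl((H_n/n)^{\frac12}\log^{\frac12+\delta}n\bigr).
\]
\end{thm}

\begin{proof}
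By Lemma~\ref{lem:max} and Markov's inequality, for each integer $p\ge1$ the bound
\[
\max_{0\le l\le2^p}D_l^2\le p^{1+2\delta}\,2^pH_{2^p}
\]
fails with probability at most $Cp^{-1-2\delta}$. By the Borel--Cantelli lemma, it almost surely holds for all large $p$. Take $p=\lceil\log_2n\rceil$, note that $n\le2^p\le2n$ and $H_{2n}\le2H_n$, and use \eqref{eq:exact}.
\end{proof}


\section{The term \texorpdfstring{$|\bE\sigma_n^2-\sigma^2|$}{of the mean}}\label{sec:mean}

Mixing plays no role in this section. Its place is taken by the last hypothesis.

\medskip
\noindent{\bf Standing Assumption (SA4).} (Asymptotic mean stationarity.) There is a probability measure $\bar\bP$ on $\Omega$, with expectation $\bar\bE$, such that $\frac1n\sum_{s=0}^{n-1}\bE[G\circ\tau^s]\to\bar\bE G$ for every bounded measurable $G:\Omega\to\bR$. Furthermore, for some $\zeta>0$,
\begin{equation}\label{eq:AMS}
\left|\frac1n\sum_{s=0}^{n-1}\bE[G\circ\tau^s]-\bar\bE G\right|\le Cn^{-\zeta},\qquad n\ge1,
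\end{equation}
for $G=\mu(f_rf_{r+k})$ and for $G=\mu(f_r)\mu(f_{r+k})$, uniformly in $r,k\ge0$.\hfill$\blacksquare$

\medskip

By linearity, \eqref{eq:AMS} also holds for $G=v_{rk}$, which is all that we shall use.

\begin{thm}\label{thm:mean}
Under (SA1), (SA3) and (SA4), the limits $V_k=\lim_{r\to\infty}\bar\bE v_{rk}$ exist and the series $\sigma^2=\sum_{k\ge0}V_k$ converges absolutely. With $\theta=\min\{\zeta,1\}$,
\[
|\bE\sigma_n^2-\sigma^2|\le Cn^{\frac\theta\psi-\theta},\qquad n\ge1.
\]
\end{thm}

\begin{proof}
Set $a_k(n)=\frac1n\sum_{0\le i<n-k}\bE v_{ik}$, which is zero for $k\ge n$. By \eqref{eq:triangle} and \eqref{eq:decay},
\[
\bE\sigma_n^2=\sum_{k\ge0}a_k(n)\qquad\text{and}\qquad|a_k(n)|\le2\eta(k).
\]
Let $r\ge1$. Changing the range of summation in $a_k(n)$ to $r\le i<r+n$ adds or removes at most $2r+k$ terms, each of size at most $2\eta(k)/n$. The result is $\frac1n\sum_{s=0}^{n-1}\bE v_{r+s,k}$. Applying \eqref{eq:restart} to this average, and then \eqref{eq:AMS}, we obtain
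\begin{equation}\label{eq:key}
|a_k(n)-\bar\bE v_{rk}|\le C\Bigl(\frac{r+k}{n}\,\eta(k)+\eta(r)+n^{-\zeta}\Bigr)
\end{equation}
for all $n,r\ge1$ and $k\ge0$.

Let $V_k$ be any limit point of the bounded sequence $(a_k(n))_{n\ge1}$. Passing to the limit in \eqref{eq:key} along the corresponding subsequence gives
\begin{equation}\label{eq:Vk}
|V_k-\bar\bE v_{rk}|\le C\eta(r)\qquad\text{for all $r\ge1$.}
\end{equation}
Hence $V_k=\lim_{r\to\infty}\bar\bE v_{rk}$. Also $|V_k|\le2\eta(k)$, so $\sum_kV_k$ converges absolutely.

Finally, bound $|a_k(n)-V_k|$ by means of \eqref{eq:key} and \eqref{eq:Vk} when $k<r$, and by $4\eta(k)$ when $k\ge r$:
\[
|\bE\sigma_n^2-\sigma^2|
\le C\sum_{k=0}^{r-1}\Bigl(\frac rn\,\eta(k)+\eta(r)+n^{-\zeta}\Bigr)+4\sum_{k\ge r}\eta(k)
\le C(rn^{-\theta}+r^{1-\psi}).
\]
The choice $r=\lceil n^{\theta/\psi}\rceil$ gives the stated rate.
\end{proof}


\section{Conclusions}\label{sec:main}

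\subsection{Main result and consequences}
It remains to add the two estimates.

\begin{thm}\label{thm:main}
Suppose (SA1)--(SA4) hold, with $\psi>1$, $\gamma>0$ and $\zeta>0$. Then the limits in
\[
\sigma^2=\sum_{k=0}^\infty(2-\delta_{k0})\lim_{i\to\infty}\bar\bE[\mu(f_if_{i+k})-\mu(f_i)\mu(f_{i+k})]
\]
exist, the series converges absolutely, and $\sigma^2\ge0$. Given $\delta>0$, there is a set $\Omega_*\subset\Omega$ with $\bP(\Omega_*)=1$ on which $\sigma_n^2(\omega)\to\sigma^2$ and
\[
|\sigma_n^2(\omega)-\sigma^2|=
\begin{cases}
O(\rho_n), & \zeta\ge1,\\
O(n^{\frac\zeta\psi-\zeta}+\rho_n), & 0<\zeta<1,
\end{cases}
\]
where
\[
\rho_n=
\begin{cases}
n^{-\frac12}\log^{\frac12+\delta}n, & \beta>1,\\
n^{-\frac12}\log^{1+\delta}n, & \beta=1,\\
n^{-\frac\beta2}\log^{\frac12+\delta}n, & 0<\beta<1,
\end{cases}
\qquad \beta=\min\{\psi-1,\gamma\}.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:mean} gives the claims about the series, and shows that $\sigma^2=\lim_n\bE\sigma_n^2\ge0$. In the three cases defining $\rho_n$, the sum $H_n$ is $O(1)$, $O(\log n)$ and $O(n^{1-\beta})$, respectively. By Theorems~\ref{thm:fluct} and~\ref{thm:mean}, almost surely
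\[
|\sigma_n^2-\sigma^2|=O(n^{\frac\theta\psi-\theta}+\rho_n),
\]
which tends to zero. For $\zeta<1$ this is the claim. For $\zeta\ge1$ we have $\theta=1$, and the first term is $O(\rho_n)$ because
\[
1-\frac1\psi\ge\frac12\min\{\psi-1,1\}\ge\frac12\min\{\beta,1\},
\]
as one sees by considering $\psi\le2$ and $\psi\ge2$ separately.
\end{proof}

\begin{remark}
Theorem~4.1 of \cite{HS} is the same statement with the three values of $\rho_n$ replaced by
\[
n^{-\frac12}\log^{\frac32+\delta}n,\qquad n^{-\frac12+\delta},\qquad n^{-\frac\beta2}\log^{\frac32+\delta}n.
\]
These are of larger order, so all six of its cases follow from Theorem~\ref{thm:main}.
\end{remark}

The application to normal approximation is as in \cite{HS}. For example, let $d$ be the $1$-Wasserstein distance and $Z$ a standard normal variable. If $\sigma>0$, then $d(\sigma_nZ,\sigma Z)\le|\sigma_n-\sigma|\le|\sigma_n^2-\sigma^2|/\sigma$, whence
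\[
d(\bar W_n,\sigma Z)\le d(\bar W_n,\sigma_nZ)+\sigma^{-1}|\sigma_n^2-\sigma^2|.
\]
Theorem~\ref{thm:main} thus converts any fiberwise bound on $d(\bar W_n,\sigma_nZ)$ into a quenched bound with a non-random limit law.

\subsection{Vector-valued observables}
The extension to a vector-valued $f$ with finitely many components $f^a$ is by polarization, again as in \cite{HS}. Writing $\sigma_n^2[g]$ for the quenched variance of a scalar observable $g$, the $(a,b)$ entry of the covariance matrix of $\bar W_n$ equals
\[
\tfrac12\bigl(\sigma_n^2[f^a+f^b]-\sigma_n^2[f^a]-\sigma_n^2[f^b]\bigr).
\]
If the standing assumptions hold for the observables $f^a$ and $f^a+f^b$, the covariance matrix therefore converges almost surely to a non-random matrix, at the rate given in Theorem~\ref{thm:main}.


\end{document}
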